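# A short proof of the Granville–Soundararajan bounds for $|L(1,\chi)|$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\chi$ be a primitive Dirichlet character modulo $q>1$. Under the Generalized Riemann Hypothesis one has Littlewood's bound $L(1,\chi)\ll\log\log q$ [7]. The classical unconditional method is to truncate the series for $L(1,\chi)$ at a point $X$ beyond which the partial sums of $\chi$ show cancellation. Burgess' estimates allow $X=q^{\kappa+o(1)}$, where $\kappa=1/4$ for cube-free $q$ and $\kappa=1/3$ otherwise. The triangle inequality then gives $|L(1,\chi)|\le(\kappa+o(1))\log q$.

Burgess [2] showed that the last step can be improved for the Legendre symbol. Stephens [10] gained the factor $c_2=2-2/\sqrt e=0.7869\ldots$ in that case, and Pintz [9] did the same for every quadratic character. Granville and Soundararajan [5] treated complex characters. Their factors are $c_3=4/3-e^{-2/3}=0.8199\ldots$ for order $3$, $c_4=0.8296\ldots$ for order $4$, and $c_\infty=34/35=0.9714\ldots$ in general. We give a short proof of their result, which also lowers these three constants.

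**Corollary.** *Put $b_k=\big(c_2^2+(1-c_2)^2\cot^2(\pi/k)\big)^{1/2}$ for $k=2,3,4$, and $b_k=b_\infty=2\sqrt2/3$ for $k\ge5$, so that*
$$
b_2=c_2,\qquad b_3=0.7964\ldots,\qquad b_4=0.8152\ldots,\qquad b_\infty=0.9428\ldots.
$$
*If $\chi$ has order $k$, then $|L(1,\chi)|\le(\kappa b_k+o(1))\log q$.*

The underlying theorem concerns general multiplicative functions. Let $\mathbb U$ be the closed unit disc, and let $S_k$ consist of $0$ and the $k$-th roots of unity. For $S\subset\mathbb U$, write $\mathcal F(S)$ for the set of completely multiplicative functions whose values at primes lie in $S$. As in [5], let $\gamma(S;A)$ be the limit superior, as $X\to\infty$, of the largest value of $|\sum_{n\le X}f(n)/n|/\log X$ over those $f\in\mathcal F(S)$ with $\sum_{n\le x}f(n)=o(x)$ for $X\le x\le X^A$. The main theorem of [5] states that
$$
\gamma(S_k;1)\le c_k\quad(k=2,3,4),\qquad\qquad \gamma(\mathbb U;\sqrt e)\le c_\infty. \tag{1.1}
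$$
Its assertions for $k\ge5$ follow at once, since $\gamma(S;A)$ is non-decreasing in $S$ and non-increasing in $A$. We prove the following stronger statement.

**Theorem 1.** *Let $(S,b)$ be one of $(S_2,b_2)$, $(S_3,b_3)$, $(S_4,b_4)$, $(\mathbb U,b_\infty)$. For all $f\in\mathcal F(S)$ and $X\ge3$,*
$$
\frac1{\log X}\Big|\sum_{n\le X}\frac{f(n)}n\Big|\le b+O\Big(\frac1X\Big|\sum_{n\le X}f(n)\Big|+\frac1{\log X}\Big),
$$
*with an absolute implied constant. In particular $\gamma(S_k;1)\le b_k$ for $k=2,3,4$, and $\gamma(\mathbb U;1)\le 2\sqrt2/3$. Hence* (1.1) *holds.*

Thus cancellation at the single point $X$ suffices in every case. It was noted in [5] that Elliott's Lipschitz estimate yields $\gamma(\mathbb U;1)<1$, with a constant expected to be much worse than $34/35$. The constant $b_2$ is optimal, by Theorem 2a of [5].

The proof in [5] begins by removing the small primes, using mean value results from [4]. It continues with a real majorant and second-order inclusion–exclusion, and ends with four separate arguments. These include a two-variable optimization for $S_4$, and a study of $f*\bar f$ beyond $X$ for $\mathbb U$. We need none of these steps, and our only inputs are Mertens' estimate and the prime number theorem. For $S_2$, $S_3$ and $S_4$ there is a single argument, which bounds real parts rather than absolute values (Section 3). For $\mathbb U$, two applications of the Cauchy–Schwarz inequality are enough (Section 4, which is independent of Section 3).

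Our starting point is due to Stephens. For real characters, the relations in Lemma 1 and the inequality (3.1) are the basis of his method; see the account by Johnston, Ramaré and Trudgian [6]. For $k=2$, Section 3 should be regarded as a variant of his proof. The minus sign case of Lemma 2 is implicit in Section 3 of [5], and projections of mean values in the directions of roots of unity were studied in [4]. What we add is the way these relations are combined for complex $f$.

To deduce the Corollary, recall Burgess' bound [1], [3]:
$$
\sum_{n\le x}\chi(n)\ll_{r,\eta}x^{1-1/r}q^{(r+1)/(4r^2)+\eta}\qquad(\eta>0).
$$
It holds for $r=3$, and for every positive integer $r$ when $q$ is cube-free. So for each fixed $\eta>0$ there is an $\eta'>0$ such that $\sum_{n\le x}\chi(n)\ll_\eta x^{1-\eta'}$ whenever $x\ge X:=q^{\kappa+\eta}$. Partial summation gives $L(1,\chi)=\sum_{n\le X}\chi(n)/n+o(1)$. Now apply Theorem 1 and let $\eta\to0$.

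The recent preprint [8] asserts that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. By Littlewood's argument this would supersede the Corollary. It does not address Theorem 1, where $f$ need not be a character, and we make no use of it.

## 2. Preliminaries

Fix $X\ge3$ and $f\in\mathcal F(\mathbb U)$. All implied constants from now on are absolute. Put
$$
\varepsilon=\frac1X\Big|\sum_{n\le X}f(n)\Big|+\frac1{\log X},\qquad
F(u)=\frac1{\log X}\sum_{n\le X^u}\frac{f(n)}n,\qquad
\sigma_m=\frac mX\sum_{n\le X/m}f(n).
$$
We have to bound $|F(1)|$. Note that $\varepsilon\le2$ and $|\sigma_m|\le1$. Also $F(u)=0$ for $u<0$, and $|F(u)|\le u+\varepsilon$ for $u\ge0$.

With $\Lambda$ denoting von Mangoldt's function, write
$$
t_m=\frac{\log m}{\log X},\qquad\qquad \langle g(m)\rangle=\frac1{\log X}\sum_{m\le X}\frac{\Lambda(m)}m\,g(m).
$$
Mertens' estimate $\sum_{m\le x}\Lambda(m)/m=\log x+O(1)$ and partial summation show that
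$$
\langle\phi(t_m)\rangle=\int_0^1\phi(t)\,dt+O(\varepsilon) \tag{2.1}
$$
whenever $\phi$ has size and total variation $O(1)$ on $[0,1]$.

**Lemma 1.** *For $0\le u\le1$ we have*
$$
\big\langle(1+f(m))F(u-t_m)\big\rangle=uF(u)+O(\varepsilon). \tag{2.2}
$$
*Moreover*
$$
\langle\sigma_m\rangle=F(1)+O(\varepsilon),\qquad\qquad\langle f(m)\sigma_m\rangle=O(\varepsilon). \tag{2.3}
$$

*Proof.* Let $x=X^u$. By Mertens' estimate and the identity $\sum_{m\mid n}\Lambda(m)=\log n$,
$$
\sum_{mn\le x}\frac{\Lambda(m)}{mn}\big(f(n)+f(mn)\big)=\sum_{n\le x}\frac{f(n)}n\Big(\log\frac xn+O(1)+\log n\Big).
$$
Division by $\log^2X$ gives (2.2).

The prime number theorem, in the form $\sum_{m\le y}\Lambda(m)=y+O(y/\log^2(2y))$ for $y\ge1$, gives
$$
\sum_{mn\le X}\Lambda(m)f(n)=X\sum_{n\le X}\frac{f(n)}n+O(X),
$$
because the $n$ with $2^{j-1}\le X/n<2^j$ contribute $O(X/j^2)$ to the error. Finally, since $\sum_{n\le X}\log(X/n)\le X$,
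$$
\sum_{mn\le X}\Lambda(m)f(mn)=\sum_{n\le X}f(n)\log n=\log X\sum_{n\le X}f(n)+O(X).
$$
Dividing these two formulas by $X\log X$ gives (2.3). $\square$

## 3. Proof of Theorem 1 for $S_2$, $S_3$ and $S_4$

In this section $k\in\{2,3,4\}$ and $f\in\mathcal F(S_k)$, so that $f(n)\in S_k$ for every $n$.

**Lemma 2.** *If $z,w\in S_k$, then $\operatorname{Re}\big((1\pm z)w\big)\le1\pm\operatorname{Re}z$.*

*Proof.* This is clear if $(1\pm z)w=0$. Otherwise $|\arg(1\pm z)|\le\pi/k$: this angle is $0$ for real $z$, and for non-real $z$ it is $\pi/3$ or $\pi/6$ when $k=3$, and $\pi/4$ when $k=4$. Rotating such a number through a multiple of $2\pi/k$ cannot increase its real part. $\square$

**Proposition.** *If $\xi^k=1$, then $\operatorname{Re}\,\xi F(1)\le c_2+O(\varepsilon)$.*

### 3a. Deduction of the theorem

For $k=2$ the number $F(1)$ is real, and we take $\xi=\pm1$.

For $k=3$ or $4$, let $P$ be the regular polygon whose vertices are the $k$-th roots of unity. Then $F(1)\in(1+\varepsilon)P$ by convexity. By the Proposition, for a suitable absolute constant $C$ the point $F(1)/(1+C\varepsilon)$ lies in
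$$
\{w\in P:\ \operatorname{Re}\,\xi w\le c_2\ \text{ whenever }\xi^k=1\}.
$$
This set is $P$ with its corners cut off, and the cuts are disjoint because $c_2>1/2$. Its vertices are the points $\xi\big(c_2\pm i(1-c_2)\cot(\pi/k)\big)$, all of modulus $b_k$. Hence $|F(1)|\le b_k+O(\varepsilon)$. $\square$

### 3b. Proof of the Proposition

Put $a=1/\sqrt e$ and $\delta=2a-1=1-c_2$, and note that $1/2<a<2/3$. For $0\le v\le1$ define
$$
d_m=1-\operatorname{Re}f(m),\qquad
D(v)=\frac1{\log X}\sum_{n\le X^v}\frac{1-\operatorname{Re}\,\xi f(n)}n=v-\operatorname{Re}\,\xi F(v)+O(\varepsilon).
$$
We must show that $D(1)\ge\delta+O(\varepsilon)$, so we may assume that $D(1)\le\delta$. The function $D$ is non-decreasing, and hence $0\le D(v)\le\delta$ on $[0,1]$.

Lemma 2, with $z=f(m)$ and $w=\xi f(n)$, gives $\operatorname{Re}\,\xi(1-f(m))\sigma_m\le d_m$. Therefore, by (2.3),
$$
\langle d_m\rangle\ge1-D(1)+O(\varepsilon). \tag{3.1}
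$$

It remains to bound $D(1)$ from below in terms of $\langle d_m\rangle$. For $0\le v\le1$ we have
$$
\operatorname{Re}\,\xi(1+f(m))F(v)\le(2-d_m)v+2\big(\delta d_m-D(v)\big)\mathbf 1_{v\ge a}+O(\varepsilon). \tag{3.2}
$$
Indeed, if $f(m)=1$ then $d_m=0$, and the left side is $2v-2D(v)+O(\varepsilon)$. If $f(m)\ne1$ then $d_m\ge1$, so that $\delta d_m\ge D(v)$, while the left side is at most $(2-d_m)v+O(\varepsilon)$ by Lemma 2.

Let $a\le u\le1$, and write $E(u)=\int_a^uD(v)\,dv$ and $y^+=\max(y,0)$. Multiply (2.2) by $\xi$ and take real parts. We apply (3.2) with $v=u-t_m$ to the terms with $t_m\le u$, and use (2.1) to evaluate the averages not involving $d_m$. These are $\langle2(u-t_m)^+\rangle=u^2+O(\varepsilon)$ and $\langle D(u-t_m)\mathbf 1_{u-t_m\ge a}\rangle=E(u)+O(\varepsilon)$. The terms $u^2$ on the two sides cancel, leaving
$$
uD(u)-2E(u)\ge\Big\langle d_m\big((u-t_m)^+-2\delta\,\mathbf 1_{u\ge a+t_m}\big)\Big\rangle+O(\varepsilon). \tag{3.3}
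$$

The left side equals $u^3(E(u)/u^2)'$, except at finitely many points. So the positive linear functional
$$
T[g]=g(1)+2\int_a^1g(u)\,\frac{du}{u^3}
$$
sends it to $D(1)-2E(1)+2E(1)=D(1)$. For $a\le s\le1$, direct integration gives
$$
T[\mathbf 1_{u\ge s}]=\frac1{s^2},\qquad\qquad T[(u-s)^+]=\frac1s-1.
$$
Apply $T$ to (3.3), writing $u-t=(u-a)+(a-t)$ when $t<a$. We obtain
$$
D(1)\ge\langle d_mW(t_m)\rangle+O(\varepsilon),\qquad
W(t)=\begin{cases}\sqrt e-1+e(a-t)-\dfrac{2\delta\,\mathbf 1_{t\le1-a}}{(a+t)^2}&\text{if }0\le t<a,\\[2ex] \dfrac1t-1&\text{if }a\le t\le1.\end{cases}
$$

The function $e(a-t)-2\delta/(a+t)^2$ is concave on $[0,1-a]$, and its values at the endpoints are $e(2-3a)>0$ and $(e-2)\delta>0$. Thus $W(t)\ge\sqrt e-1$ for all $t<a$. For $t\ge a$, the weight $W(t)$ falls short of $\sqrt e-1$ by $\sqrt e-1/t\ge0$. Since $0\le d_m\le2$, it follows from (2.1) and (3.1) that
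$$
\begin{aligned}
D(1)&\ge(\sqrt e-1)\langle d_m\rangle-2\int_a^1\Big(\sqrt e-\frac1t\Big)dt+O(\varepsilon)\\
&\ge(\sqrt e-1)\big(1-D(1)\big)-(2\sqrt e-3)+O(\varepsilon).
\end{aligned}
$$
This rearranges to $\sqrt e\,D(1)\ge2-\sqrt e+O(\varepsilon)$, that is, $D(1)\ge\delta+O(\varepsilon)$. $\square$

## 4. Proof of Theorem 1 for the unit disc

Let $f\in\mathcal F(\mathbb U)$. By (2.2) with $u=1$, and by (2.3),
$$
|F(1)|\le\big\langle|1+f(m)|\,(1-t_m)\big\rangle+O(\varepsilon),\qquad\qquad
3|F(1)|\le\big\langle|3-f(m)|\big\rangle+O(\varepsilon).
$$
From (2.1) we have $\langle(1-t_m)^2\rangle=1/3+O(\varepsilon)$ and $\langle1\rangle=1+O(\varepsilon)$. The Cauchy–Schwarz inequality therefore gives
$$
9|F(1)|^2\le\big\langle3|1+f(m)|^2\big\rangle+O(\varepsilon),\qquad\qquad
9|F(1)|^2\le\big\langle|3-f(m)|^2\big\rangle+O(\varepsilon).
$$
For $z\in\mathbb U$ we have $3|1+z|^2+|3-z|^2=12+4|z|^2\le16$. Adding the two inequalities, we find that $18|F(1)|^2\le16+O(\varepsilon)$, and so
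$$
|F(1)|\le\frac{2\sqrt2}3+O(\varepsilon).
$$
This completes the proof of Theorem 1. $\square$
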